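\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\thispagestyle{empty}

\noindent
{\LARGE \bf The toroidal necklace block\\[2mm] and its anomaly equations}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\sc Abstract:}

We study conformal blocks on the torus with any number of punctures and at
arbitrary central charge, for the Virasoro algebra and for the $W_N$ algebra
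with semi-degenerate insertions. They correspond to circular $SU(N)^n$ quiver
gauge theories in a general $\Omega$ background. We prove that, once the
one-loop factor is included and a free field correlator is factored out, each
order of the large momentum expansion is a quasi-elliptic form of pure weight.
The expansion obeys a modular anomaly equation and one elliptic anomaly equation
per puncture, and these determine the action of the duality group to all orders.
The proof rests on showing that at large momentum a chiral vertex operator is a
local composite of free bosons.

\pagebreak
\tableofcontents
\newpage

\section{Introduction}

Under the two-dimensional / four-dimensional correspondence \cite{AGT,Wyllard},
the duality group of an $\cN=2$ gauge theory becomes the mapping class group of
a punctured Riemann surface. Instanton counting and the sum over descendants both
hide this group, since they produce power series around one degeneration of the
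surface. One can instead expand in the inverse of the exchanged momentum $a$, and
keep the exact dependence on the couplings at each order. Kashani-Poor and Troost
\cite{KT1} did so for the one-point Virasoro block on the torus, which
corresponds to $SU(2)$ $\cN=2^*$ theory. Using null vector decoupling in the
limit of infinite central charge, they found that the coefficients are
quasi-modular forms. They completed the proof in this limit in \cite{KT2}. They
also asked whether the almost holomorphic completions of these forms, and the
anomaly equations, can be understood within conformal field theory.

In this paper, we treat any number $n$ of punctures, any rank and any central
charge. The gauge theories in question are the elliptic models of \cite{Witten}.
They have $n$ couplings, namely the modulus of the torus and the relative
positions of the punctures. We sum the dependence on all of them at every order
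in $1/a$. For $n>1$, momentum can be transferred at the punctures, and the
coefficients are then not elliptic functions of the positions. We show that
their failure to be elliptic, like their failure to be modular, is governed by a
linear differential equation in $a$.

Most earlier work concerns one puncture. The modular anomaly equation for the
prepotential goes back to \cite{MNW}. Its extensions to the $\Omega$ background
and to higher rank were obtained from the holomorphic anomaly, from low instanton
orders, or by imposing S-duality \cite{HKK,Huang,BFGLP,BFFLM}; see \cite{DDR} for
the four-point block. That the S-move is perturbatively a Fourier transform was
proposed and tested in \cite{GMM,Nemkov,BFGLP}. Elliptic functions appear for a
degenerate second insertion in \cite{KT1}, and for surface operators in
\cite{Ashok}, in both cases in the limit $\e_2\to0$. For multi-point Virasoro
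blocks, the limit of large weights with fixed differences is the input of the
recursion relations of \cite{CCY}, and the leading large momentum asymptotics on
the sphere has been obtained by a WKB argument in \cite{AK}. We are not aware of
an earlier all-order result for several general insertions. We will assume
neither S-duality nor a holomorphic anomaly equation.

Our method is to solve the Ward identities at each puncture separately. At large
momentum the solution is a local operator in a theory of free bosons, and the
block follows from Wick's theorem. The idea of dressing free field operators so
that they satisfy local Ward identities comes from matrix models \cite{KO}, and
has been applied to blocks at $c=1$ in \cite{HN}. In those works the dressed
operators sit at branch points. Our local equations are of the type studied as
Airy structures \cite{BBCCN}, and for $N=2$ they are close to those defining the
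irregular vertex operators of \cite{Nagoya}. We prove directly that they can be
solved.

In section \ref{setup}, we define the blocks and state the result. Section
\ref{locality} establishes the locality of the vertex operators and computes
their normalization. In section \ref{torus}, we take the trace, derive the
anomaly equations and the action of the duality group, and check the first
orders. Section \ref{conclusions} contains our conclusions.

\section{The necklace block in the correspondence}
\label{setup}

In this section, we introduce the vertex operators and their trace, recall the
gauge theory interpretation, and formulate what we will prove. Throughout,
$\e_1$ and $\e_2$ are arbitrary non-zero complex numbers, and
\be
\e=\e_1+\e_2\,,\qquad \hbar=-\e_1\e_2\,,\qquad Q^2=\frac{\e^2}{\e_1\e_2}\,.
\ee
The standard basis of $\IC^N$ is $e_\alpha$, the dot is the standard bilinear
form, and $a_{\alpha\beta}=a_\alpha-a_\beta$.

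\subsection{The chiral vertex operators}

On the cylinder $w\sim w+2\pi\ii$, consider $N$ free currents
\be
J^\alpha(w)=\sum_{r\in\mathbb{Z}}J^\alpha_r e^{-rw}\,,\qquad
[J^\alpha_r,J^\beta_{r'}]=\hbar\, r\,\delta^{\alpha\beta}\delta_{r+r',0}\,,
\ee
with Hamiltonian
$H=\frac1\hbar\big(\frac12J_0^2+\sum_{r>0}J_{-r}\cdot J_r\big)-\frac N{24}$.
The Fock space of momentum $J_0=p$ has vacuum $|p\rangle$. The Miura
transformation \cite{FLuk} defines
\be \label{miura}
D(w;y)=(y+\e\pa_w+J^1)\cdots(y+\e\pa_w+J^N)\cdot1=\sum_rD_r(y)\,e^{-rw}\,.
\ee
No normal ordering is needed, as distinct currents commute. The coefficients of
this polynomial in $y$ generate the diagonal current $U=\sum_\alpha J^\alpha$
together with the $W_N$ algebra of central charge $c=(N-1)(1+N(N+1)Q^2)$. For
generic $p$, the Fock space is a Verma module.

A semi-degenerate field is a primary field with momentum along $e_1$. Since
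$J^1$ is never differentiated in (\ref{miura}), $D$ has only a simple pole at
such a field. Its chiral vertex operator $V$, inserted at $w=0$ and mapping
momentum $p$ to momentum $p+\kappa$, therefore obeys
\be \label{defV}
[D_r(y),V]=[D_0(y),V]\quad\mbox{for all }r\,,\qquad
\langle p+\kappa|V|p\rangle=1\,.
\ee
We take (\ref{defV}) as the definition of the matrix elements of $V$, for any
$\kappa\in\IC^N$. (See \cite{Negut} for deformed relations of this kind.) We
will see in section \ref{composite} that for generic $p$ there is exactly one
solution, and that it is rational in $p$. We set $V(w)=e^{wH}Ve^{-wH}$ and write
\be \label{kappa}
\kappa=d+\mu\,(1,\dots,1)\,,\qquad \sum_\alpha d_\alpha=0\,,\qquad
\mu=m+\frac\e2\,.
\ee
By the relation for $U$, the operator $V$ is the product of an exponential of the
diagonal boson and an operator on the other $N-1$ bosons. The latter does not
depend on the diagonal momentum, which can be absorbed in $y$. It is the $W_N$
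vertex operator with momentum transfer $d$ and conformal weight
\be \label{weight}
h_m=\frac{N(N-1)}{2\hbar}\,\mu(\mu-\e)
=\frac{N(N-1)}2\Big(\frac{Q^2}4-\frac{m^2}{\e_1\e_2}\Big)\,.
\ee
For $N=2$, semi-degeneracy is no restriction. Indeed, the stress tensor is given
by $\hbar T=\frac14U^2+\frac\e2\pa U-D(w;0)$, and (\ref{defV}) states that $V$ is
a Virasoro primary of weight $h_m$. The momentum $(a,-a)$ corresponds to the
weight $h=\frac{Q^2}4-\frac{a^2}{\e_1\e_2}$, as in \cite{KT1}.

\subsection{The torus $n$-point block and the gauge theory}

Choose masses $m_1,\dots,m_n$ and traceless vectors $a,d_1,\dots,d_n$ with
\be \label{conservation}
\sum_id_i=0\,,
\ee
and define $\kappa_i$ by (\ref{kappa}). With the diagonal boson removed from the
Fock spaces, from $H$ and from the vertex operators, the necklace block is
\be \label{block}
\cF=\Tr_a\;q^{H}\,V_1(w_1)\cdots V_n(w_n)\,,\qquad q=e^{2\pi\ii\tau}\,.
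\ee
The momentum to the right of $V_i$ is $p_i=a+\sum_{j>i}d_j$. Up to a leading
monomial, $\cF$ is a power series in $q_i=e^{w_{i+1}-w_i}$, where
$w_{n+1}=w_1+2\pi\ii\tau$.

The correspondence \cite{AGT,Wyllard,AFLT,FL2} identifies $\cF$, up to a factor
independent of the $p_i$, with the classical and instanton part of the partition
function of the circular quiver. The $q_i$ are the couplings, the $p_i$ the
Coulomb parameters, and the $m_i$ the bifundamental masses. Our proofs do not use
this identification. The one-loop factor is $Z_{pert}=\prod_iC(p_i,\kappa_i)$,
with
\be
C(p,\kappa)=\prod_{\alpha<\beta}
\frac{\Gamma_2(p_{\alpha\beta}+\kappa_\alpha)\,
\Gamma_2(p_{\alpha\beta}+\e-\kappa_\beta)}
{\Gamma_2(p_{\alpha\beta}+\kappa_\alpha-\kappa_\beta)\,
\Gamma_2(p_{\alpha\beta}+\e)}\,.
\ee
We always understand the Barnes functions $\Gamma_2(x|\e_1,\e_2)$ through their
Stirling series. Thus our definition is
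\be \label{oneloop}
\log C(p,\kappa)=\sum_{\alpha<\beta}
\frac{(e^{\kappa_\alpha\pa_x}-e^{\e\pa_x})(e^{-\kappa_\beta\pa_x}-1)}
{(e^{\e_1\pa_x}-1)(e^{\e_2\pa_x}-1)}\,\log x\,\Big|_{x=p_{\alpha\beta}}\,,
\ee
with the operator expanded in powers of $\pa_x$. The leading term of $C$ is
\be \label{gamma}
C_0(p,\kappa)=\prod_{\alpha<\beta}p_{\alpha\beta}^{\,\gamma_{\alpha\beta}/\hbar}\,,
\qquad \gamma_{\alpha\beta}(\kappa)=(\kappa_\alpha-\e)\,\kappa_\beta\,.
\ee

\subsection{The large momentum expansion}
\label{result}

We let all differences $a_{\alpha\beta}$ become large at the same rate, keeping
$d_i$, $m_i$ and $\e_{1,2}$ fixed. The coefficient of each monomial in the $q_i$
is expanded in terms homogeneous in $a$. By order $\ell$ we mean degree $-\ell$.

Let $\Theta$ be the odd theta function, $P=\Theta'/\Theta$, and $\wp$ the
Weierstrass function, normalized as in appendix \ref{app}. Write
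$w_{ij}=w_i-w_j$. A \emph{quasi-elliptic form} of weight $\ell$ is a polynomial
of that weight in
\be \label{generators}
E_2,\ E_4,\ E_6,\ P(w_{ij}),\ \wp(w_{ij}),\ \wp'(w_{ij})\qquad(i<j)\,,
\ee
where the generators have weights $2,4,6,1,2,3$. On such polynomials we have the
derivative $\pa_{E_2}$, as well as derivations $\Delta_k$ defined by
\be
\Delta_kP(w_{ij})=\delta_{ki}-\delta_{kj}
\ee
and by annihilating the other generators. These are the usual anomaly operators
for quasi-Jacobi forms, see e.g.\ \cite{OP}. Finally, we need the free field
correlator
\be \label{free}
\cF_{free}=\frac{q^{a^2/2\hbar}}{\eta(\tau)^{N-1}}\;e^{a\cdot X/\hbar}
\prod_{i<j}\Theta(w_{ij})^{d_i\cdot d_j/\hbar}\,,\qquad X=\sum_iw_id_i\,.
\ee

{\bf Theorem.} \emph{For $N\ge2$, $n\ge1$, and arbitrary $m_i$, $d_i$ and
non-zero $\e_{1,2}$, define $\Psi$ by $Z_{pert}\,\cF=\cF_{free}\,\Psi$. Then}
\be \label{main}
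F\equiv\e_1\e_2\log\Psi=-\sum_i\sum_{\alpha<\beta}
\gamma_{\alpha\beta}(\kappa_i)\log a_{\alpha\beta}+\sum_{\ell\ge1}F_\ell\,,
\ee
\emph{where the term $F_\ell$ of order $\ell$ is a quasi-elliptic form of weight
$\ell$. Its coefficients are polynomials over $\mathbb{Q}$ in
$1/a_{\alpha\beta}$, $d_i$, $m_i$, $\e_1+\e_2$ and $\e_1\e_2$. The series $\Psi$
is invariant under permutations of the triples $(w_i,d_i,m_i)$, and satisfies}
\be \label{anomaly}
\pa_{E_2}\Psi=-\frac\hbar{24}\,\pa_a\cdot\pa_a\Psi\,,\qquad\qquad
\Delta_k\Psi=-\,d_k\cdot\pa_a\Psi\,.
\ee

Equation (\ref{wick}) below produces $\Psi$ explicitly as a series of polynomials
in the generators (\ref{generators}), and (\ref{anomaly}) holds for these
polynomials. Since $F_\ell$ is polynomial in the deformation parameters, the
theorem applies to every amplitude in the refined genus expansion.

\section{Locality at large momentum}
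\label{locality}

In this section, we show that $C(p,\kappa)V$ is a local composite of the free
bosons to all orders in $1/a$. We first solve the Ward identities at a single
puncture. We then turn the solution into an operator on the cylinder, and finally
compute its normalization. We keep all $N$ bosons here, and $p-a$ is held fixed.

\subsection{The constraints at a puncture}

A local operator of charge $\kappa$ is an exponential multiplied by a function of
the Taylor coefficients of the current. We write the Taylor series as $a+t(x)$,
with $t(x)=\sum_{k\ge0}t_kx^k$ and $t_k\in\IC^N$. We assign weight $k+1$ to $t_k$
and write $\pa_k=\pa/\pa t_k$. A current at distance $x$ acts on functions of $t$
as
\be \label{localJ}
\sJ(x)=a+\cJ(x)\,,\qquad
\cJ(x)=t(x)+\frac\kappa x+\hbar\sum_{k\ge0}\frac{k+1}{x^{k+2}}\,\pa_k\,.
\ee
Let $\sD(x;y)$ be the expression (\ref{miura}) built from $\sJ(x)$. We look for a
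formal power series $v(t)$ such that
\be \label{constraint}
[x^{-k-2}]\;\sD(x;y)\,v=0\quad\mbox{for all }k\ge0\,,\qquad v(0)=1\,,
\ee
where the bracket extracts a coefficient. Our claim is that there is exactly one
solution, for every $\kappa$ and every $a$ with distinct components.

\subsubsection*{Recursive definition of $v$}

As $\sD$ is monic of degree $N$ in $y$, it suffices to impose (\ref{constraint})
at the $N$ points $y=-a_\alpha$. Dividing $\sD(x;-a_\alpha)$ by
$\prod_{\beta\ne\alpha}a_{\beta\alpha}$ gives
\be \label{K}
\prod_{\beta<\alpha}\Big(1+\frac{\e\pa_x+\cJ^\beta}{a_{\beta\alpha}}\Big)
(\e\pa_x+\cJ^\alpha)
\prod_{\beta>\alpha}\Big(1+\frac{\e\pa_x+\cJ^\beta}{a_{\beta\alpha}}\Big)\cdot1
=\cJ^\alpha+\sum_{s=1}^{N-1}K^\alpha_s\,,
\ee
with the factors ordered by increasing $\beta$, and $K_s^\alpha$ of degree $-s$
in $a$. Each term of $K^\alpha_s$ contains $s+1$ currents and derivatives in
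total. Hence $K^\alpha_{s,k}=[x^{-k-2}]K^\alpha_s$ changes the weight by $s-k-1$.
In terms of the components $v_\ell$ of weight $\ell$, the constraints read
\be \label{graded}
\hbar\,(k+1)\,\pa^\alpha_k\,v_\ell=-\sum_{s\ge1}K^\alpha_{s,k}\,v_{\ell-s}\,.
\ee
Multiplying by $t_k^\alpha$ and summing, we obtain
\be \label{recursion}
v_0=1\,,\qquad
v_\ell=-\frac1{\hbar\,\ell}\sum_{s\ge1}\sum_{\alpha}\sum_{k<\ell}
t^\alpha_k\,K^\alpha_{s,k}\,v_{\ell-s}\,.
\ee
Every solution of (\ref{graded}) is thus its constant term times the series $v$
defined by (\ref{recursion}). The component $v_\ell$ is a polynomial in $t$,
$\kappa$, $\e$, $\hbar^{\pm1}$ and $1/a_{\alpha\beta}$, of degree $-\ell$ in $a$.
This equality of weight and order is the origin of the pure weight in the
theorem.

\subsubsection*{Existence}

The system (\ref{graded}) is overdetermined, so we must show that $v$ solves it.
We do so for a Zariski dense set of parameters by means of screening integrals
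\cite{DF,KMMMP}.

Take integers $M_0\ge M_1\ge\dots\ge M_{N-1}\ge0$. Introduce variables
$x_1,x_2,\dots$, of which the first $M_1$ have type $1$, the next $M_2$ have type
$2$, and so on. A variable $x_A$ of type $\beta$ carries the charge
$\sigma_A=\e_1(e_\beta-e_{\beta+1})$. We put the charge $\sigma_0=M_0\e_2e_1$ at
$x_0=0$, and set
\be \label{lattice}
\kappa=M_0\,\e_2\,e_1+\e_1\sum_{\beta=1}^{N-1}M_\beta\,(e_\beta-e_{\beta+1})\,.
\ee
Consider the function
\be
\Omega=\prod_{0\le A<B}(x_B-x_A)^{\sigma_A\cdot\sigma_B/\hbar}\;
\exp\frac1\hbar\sum_{A}\sigma_A\cdot\int_0^{x_A}(a+t(x))\,dx\,.
\ee
It satisfies $\sJ(x)\Omega=j(x)\Omega$, where
\be
j(x)=a+t(x)+\sum_{A\ge0}\frac{\sigma_A}{x-x_A}
\ee
is expanded at large $x$. Because $\sJ^\alpha$ only involves the variables
$t^\alpha$, the operator $\sD$ multiplies $\Omega$ by the Miura expression built
from $j(x)$. The coefficient of each monomial in $t$ in this expression is a
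rational function of $x$. Its negative powers at large $x$ come from its
principal parts.

The pole at $x=0$ is simple, since it only occurs in $j^1$. It does not
contribute to (\ref{constraint}). The pole at a point $x_A$ of type $\beta$ only
occurs in the adjacent factors $\beta$ and $\beta+1$. Let $u=\e_1/(x-x_A)$, and
let $\tilde\jmath$ be $j$ with this pole removed. The product of the two factors
differs from the product built from $\tilde\jmath$ by the multiplication operator
\be
-u\,(\tilde\jmath^{\,\beta}-\tilde\jmath^{\,\beta+1})-\e\,\pa_xu-u^2
=-\frac{\sigma_A\cdot\tilde\jmath(x)}{x-x_A}-\frac{\hbar}{(x-x_A)^2}\,.
\ee
Since $\sigma_A\cdot\tilde\jmath(x_A)=\hbar\,\pa_{x_A}\log\Omega$, the singular
part of this function is
\be
-\frac\hbar\Omega\,\frac{\pa}{\pa x_A}\,\frac{\Omega}{x-x_A}\,.
\ee
The other factors of the Miura product are regular at $x=x_A$ and do not depend
on $x_A$. Therefore $[x^{-k-2}]\,\sD\,\Omega$ is a sum of total derivatives in
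the $x_A$, each acting on $\Omega$ times a rational function with poles only at
coinciding points.

Suppose that ${\rm Re}\,(a_{\beta,\beta+1}/\e_2)>0$ for all $\beta$. For each
$A\ge1$, integrate $x_A$ along the boundary of the set of points within distance
$A$ of the positive real half-line. These nested contours stay away from each
other and from the origin. The arguments of $x_B-x_A$ can be taken in $(0,2\pi)$,
and each Taylor coefficient of $\Omega$ in $t$ decays exponentially at infinity.
Total derivatives hence integrate to zero, and $I(t)=\int\Omega$ solves
(\ref{graded}). It follows that $I=I(0)\,v$, so that $v$ is a solution whenever
$I\ne0$.

The coefficients of $I$ are holomorphic in $\e_1$. At $\e_1=-\e_2$, all exponents
in $\Omega$ are integers, and we can contract the contours onto the origin,
beginning with the innermost. Up to a non-zero constant and the shift
$t_0\to a+t_0$, the result is the state
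\be \label{FKstate}
f_{N-1}^{M_{N-1}}\cdots f_1^{M_1}\,|M_0e_1\rangle
\ee
in the theory of bosons on the lattice $\mathbb{Z}^N$. Here $f_\beta$ is the zero
mode of the exponential of charge $e_{\beta+1}-e_\beta$. By the Frenkel-Kac
construction \cite{FK}, the zero modes of the exponentials of charge
$\pm(e_\beta-e_{\beta+1})$ are, up to signs, Chevalley generators of $sl_N$. The
state $|M_0e_1\rangle$ is a highest weight vector for them. The module that it
generates maps onto the polynomials of degree $M_0$ in $\xi_1,\dots,\xi_N$, with
$|M_0e_1\rangle\mapsto\xi_1^{M_0}$ and
$f_\beta=\xi_{\beta+1}\pa/\pa\xi_\beta$. The image of (\ref{FKstate}) is non-zero
because the $M_\beta$ do not increase. Thus $I\neq0$ for all $\e_1$ near $-\e_2$.

Now each equation (\ref{graded}) for the series (\ref{recursion}) is polynomial
in $\kappa$, $\e_{1,2}^{\pm1}$ and $1/a_{\alpha\beta}$. For fixed $M$, $a$ and
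$\e_2$, it holds for infinitely many $\e_1$, hence for all $\e_1\ne0$. Next, the
map $M\mapsto\kappa$ in (\ref{lattice}) is linear and invertible, and a
polynomial that vanishes on all non-increasing sequences of non-negative integers
is zero. The equation therefore holds for all $\kappa$. Finally, $a$ ranges over
an open set. This proves the claim.

\subsubsection*{The dependence on $a$ and $\hbar$}

We will need three properties of the solution. First, the constraint from the
diagonal current shows that $v$ only depends on the differences
$t_k^\alpha-t_k^\beta$.

Second, $\hbar\log v$ is polynomial in $\hbar$ at each order. Indeed, conjugation
by $v$ replaces $\hbar\pa_k$ in (\ref{localJ}) by
$\hbar\pa_k+\pa_k(\hbar\log v)$. The constraints then express the first
derivatives of $\hbar\log v$ at a given order as polynomials in $\hbar$, in the
other parameters, and in derivatives of the lower orders.

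Third, the operator $\pa_a-\pa_0$ commutes with $\sJ(x)$. Thus $(\pa_a-\pa_0)v$
solves (\ref{graded}), and equals $v$ times its constant term $-\pa_0v_1$. From
(\ref{K}) and (\ref{graded}), we find
\be \label{v1}
\hbar\,\pa_0^\alpha v_1
=\sum_{\beta<\alpha}\frac{(\kappa_\beta-\e)\kappa_\alpha}{a_{\alpha\beta}}
+\sum_{\beta>\alpha}\frac{(\kappa_\alpha-\e)\kappa_\beta}{a_{\alpha\beta}}
=\hbar\,\pa_{a_\alpha}\log C_0(a,\kappa)\,.
\ee
The rescaled solution $\hat v=C_0(a,\kappa)\,v$ therefore obeys
\be \label{shift}
\pa_a\hat v=\pa_0\hat v\,.
\ee
Both anomaly equations will follow from this identity.

\subsection{The vertex operator as a composite field}
\label{composite}

The exponential of charge $\kappa$ shifts the momentum from $p$ to $p+\kappa$,
and acts as
\be
\cE_\kappa(w)=e^{w\,\kappa\cdot(p+\kappa/2)/\hbar}
\exp\Big(\sum_{r>0}\frac{\kappa\cdot J_{-r}}{\hbar r}e^{rw}\Big)
\exp\Big(-\sum_{r>0}\frac{\kappa\cdot J_{r}}{\hbar r}e^{-rw}\Big)\,.
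\ee
In normal ordered products with $\cE_\kappa$, we replace $J_0$ by $p+\kappa/2$.
The contraction of $J(w+x)$ with $\cE_\kappa(w)$ is then $\kappa\,(1/x+g(x))$,
and its contraction with $J(w+x')$ is $\hbar\,((x-x')^{-2}-g'(x-x'))$, where
\be
g(x)=\frac12\coth\frac x2-\frac1x\,.
\ee
To a polynomial $f(t)$ we associate the operator
\be \label{Of}
\cO_f(w)=\;:\!\cE_\kappa(w)\,(e^{\cG_0}f)(t)\!:\quad\mbox{evaluated at}\quad
a+t(x)=J(w+x)\,,
\ee
where
\be
\cG_0=\sum_k[x^k]\,g(x)\;\kappa\cdot\pa_k
-\frac\hbar2\sum_{k,k'}[x^kx'^{k'}]\,g'(x-x')\;\pa_k\cdot\pa_{k'}\,.
\ee
Conjugation by $e^{\cG_0}$ adds to (\ref{localJ}) precisely the regular parts of
the two contractions. Wick's theorem therefore has the following consequence. The
matrix elements of $J(w+x)\cO_f(w)$ and of $\cO_f(w)J(w+x)$ are expansions of a
single rational function of $e^x$. Its only pole on the cylinder is at $x=0$,
with Laurent series $\cO_{\sJ(x)f}(w)$. Distinct currents act on distinct tensor
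factors, so the same holds with $D$ and $\sD$ in place of $J$ and $\sJ$.
Subtracting the contour integrals on the two sides of the insertion gives
\be
[D_r(y),\cO_f(0)]={\rm Res}_{x=0}\;e^{rx}\,\cO_{\sD(x;y)f}(0)\,.
\ee
We may take $f=v$, since only finitely many $v_\ell$ contribute at each order in
$1/a$. By (\ref{constraint}), the right hand side is then independent of $r$.
Hence $\cO_v(0)$ obeys the commutation relations in (\ref{defV}).

These relations determine an operator from its vacuum matrix element. To see
this, apply (\ref{K}) to the currents on the cylinder. It shows that for $r\ne0$,
a multiple of $D_r(-a_\alpha)$ equals $J^\alpha_r+O(1/a)$. The modes $D_{-r}$
with $r>0$ thus generate the Fock space from the vacuum, and the modes $D_r$
generate its dual. This holds over formal series in $1/a$, and hence also for
generic $p$. In a matrix element of $V$, we can now substitute
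\be
VD_{-r}=D_{-r}V-[D_0,V]\qquad\mbox{or}\qquad D_rV=VD_r+[D_0,V]\,.
\ee
Either substitution lowers the sum of the levels of the two states. By induction,
each matrix element is a definite rational function of $p$ times the vacuum
matrix element. These rational functions satisfy all the relations
(\ref{defV}), because their expansions do. We conclude that $V$ exists, is
unique, and has the large momentum expansion
\be \label{VO}
V(w)=\frac{\cO_{\hat v}(w)}{\tilde C(p)}\,,\qquad
\tilde C(p)=\langle p+\kappa|\cO_{\hat v}(0)|p\rangle
=C_0(a,\kappa)\,(1+O(1/a))\,.
\ee
By (\ref{shift}) and (\ref{Of}), $\cO_{\hat v}$ does not depend on the reference
point $a$ at fixed $p$. This justifies the notation $\tilde C(p)$.

\subsection{The normalization and the one-loop factor}

We now prove that $\tilde C(p)=C(p,\kappa)$. We adapt to formal series the
familiar derivation of shift equations from a degenerate field
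\cite{Teschner,FL1}.

\subsubsection*{The differential equation}

Let $\cE=\cE_{-\e_2e_1}$, $p'=p+\kappa-\e_2e_1$, $z=e^{-w}$, and
\be
G(w)=\langle p'|\,\cE(w)\,\cO_{\hat v}(0)\,|p\rangle\,.
\ee
Insert $D(w';y)$ into this correlator. At each order, the result is a rational
function of $e^{w'}$ with simple poles at $w'=0$ and $w'=w$. With
$\chi_p(y)=\prod_\alpha(y+p_\alpha)$, it tends to $\chi_pG$ and $\chi_{p'}G$ at
the two ends of the cylinder. It therefore equals
\be \label{rational}
\chi_p\,G+\frac{(\chi_{p'}-\chi_p)\,G-R}{1-e^{-w'}}+\frac{R}{1-e^{w-w'}}\,,
\ee
where the residue $R(w;y)$ is a polynomial in $y$.

Write $D=(y+\e\pa+J^1)\tilde D$, where $\tilde D$ commutes with $\cE$. Using
$:\!J^1\cE\!:\;=\e_1\pa_w\cE$ and $\e-\e_2=\e_1$, we have
\be
D(w+x;y)\,\cE(w)=\Big(-\frac{\e_2}x+y+\e_1\pa_w\Big)
\big(\tilde D(w;y)\,\cE(w)\big)+O(x)\,.
\ee
The constant term of (\ref{rational}) at $w'=w$ is thus
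$-(y+\e_1\pa_w)R/\e_2$. Explicitly,
\be
-\frac1{\e_2}\Big(y+\e_1\pa_w-\frac{\e_2}2\coth\frac w2\Big)R
=\big(\chi_{p'}(y)-z\,\chi_p(y)\big)\frac G{1-z}\,.
\ee
Multiply by $(2\sinh\frac w2)^{-\e_2/\e_1}$, which absorbs the $\coth$ term. Then
replace each power of $y$ by the same power of $-\e_1\pa_w$, acting from the
left. The left hand side vanishes, and we obtain
\be
\chi_{p'}(-\e_1\pa_w)\,Y=\chi_p(-\e_1\pa_w)\,(zY)\,,\qquad
Y=\Big(2\sinh\frac w2\Big)^{-\e_2/\e_1}\frac{G}{1-z}\,.
\ee
This is a two-term recursion for the coefficients of $Y$. With
$\lambda=(\e-\kappa_1)/\e_1$, its solution is
\be
Y=\tilde C(p)\,e^{wp'_1/\e_1}\sum_{r\ge0}\frac{(\lambda)_r}{r!}\,\rho(r)\,z^r\,,
\qquad
\rho(r)=\prod_{\beta>1}\prod_{k=1}^r
\frac{p_1'-p_\beta-k\e_1}{p'_1-p'_\beta-k\e_1}\,.
\ee

\subsubsection*{The shift equation}

At each order in $1/a$, the function $\rho(r)$ is a polynomial in $r$, since
\be \label{rho}
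\log\rho(r)=\sum_{\beta>1}
\frac{1-e^{-r\e_1\pa_x}}{e^{\e_1\pa_x}-1}\,(1-e^{-\kappa_\beta\pa_x})\,
e^{(\kappa_1-\e_2)\pa_x}\log x\,\Big|_{x=p_{1\beta}}\,.
\ee
The ratio of $G$ to the free correlator
$\langle p'|\cE(w)\cE_\kappa(0)|p\rangle$ is consequently
\be
\tilde C(p)\,(1-z)^{\lambda}\,\rho(z\pa_z)\,(1-z)^{-\lambda}\,.
\ee
At each order this is a rational function of $z$, with value
$\tilde C(p)\rho(-\lambda)$ at $z=\infty$. We can also compute the ratio from
(\ref{Of}). The contraction with $\cE(w)$ shifts $t(x)$ by
$-\frac{\e_2}2(1+\coth\frac{x-w}2)\,e_1$, which tends to $-\e_2e_1$ as
$z\to\infty$. Hence
\be
\tilde C(p-\e_2e_1)=\rho(-\lambda)\,\tilde C(p)\,.
\ee
Setting $r=-\lambda$ in (\ref{rho}) shows that the series (\ref{oneloop}) obeys
the same equation. Thus $\log(\tilde C/C)$ is a series of homogeneous rational
functions of negative degree which is invariant under a shift of $p_1$. The
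difference operator is $\pa_{p_1}$ times an invertible power series in
$\pa_{p_1}$, so this series is independent of $p_1$.

We evaluate it term by term, with $a=p$, in the limit $p_1\to\infty$. In
(\ref{K}), the first current then decouples, and $v$ reduces to the solution for
the currents $2,\dots,N$. The ratio $C/C_0$ reduces in the same way. By induction
on $N$, starting from $v=1$ at $N=1$, we find $\tilde C=C$. We have shown that
\be \label{local}
C(p,\kappa)\,V(w)=\cO_{\hat v}(w)\,.
\ee

\section{The $n$-point block via Wick's theorem}
\label{torus}

In this section, we insert (\ref{local}) into the trace and complete the proof of
the theorem. We then derive the action of the duality group, and examine the
first terms and the growth of the series.

\subsection{The trace}

As $v$ only depends on the differences of the components of $t$, the diagonal
boson enters $\cO_{\hat v}$ only through the exponential. Removing it amounts to
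replacing $\kappa$ by $d$ in $\cE_\kappa$ and $\cG_0$. The product $Z_{pert}\cF$
is then a torus correlator of $N-1$ free bosons. Such correlators are well known
\cite{MT}. We recall the computation in order to fix the constants.

The oscillator traces are Gaussian, with
$\langle J_rJ_{-r}\rangle=\hbar r/(1-q^r)$ for all $r\ne0$. The exponentials
alone give $\cF_{free}$. By the Fourier series (\ref{fourier}), the contraction
of $J(w_i+x)$ with the exponential at $w_j$ is $d_j$ times
\be
P(w_{ij}+x)-\tfrac12\ \ (i<j)\,,\qquad
P(w_{ij}+x)+\tfrac12\ \ (i>j)\,,\qquad
P(x)-\tfrac12\coth\tfrac x2\ \ (i=j)\,.
\ee
The contractions of two currents are $-\hbar$ times the derivatives of these
functions. The zero mode at the puncture $i$ contributes
\be
p_i+\tfrac12d_i-a=\tfrac12\sum_{j>i}d_j-\tfrac12\sum_{j<i}d_j
\ee
to $t_0$, which cancels the constants $\mp\frac12$. The operator $\cG_0$ replaces
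$\frac12\coth\frac x2$ by $1/x$. All contractions are thereby expressed through
\be
g_{ij}(x)=P(w_{ij}+x)-\frac{\delta_{ij}}x\,.
\ee
With one set of variables $t^{(i)}$ for each puncture, we arrive at
\be \label{wick}
\Psi=e^{\cG}\,\prod_{i=1}^n\hat v(t^{(i)};a,\kappa_i)\,\Big|_{t=0}\,,
\ee
\be \label{G}
\cG=\sum_{i,j,k}[x^k]\,g_{ij}(x)\;d_j\cdot\pa^{(i)}_k
-\frac\hbar2\sum_{i,j,k,k'}[x^kx'^{k'}]\,g'_{ij}(x-x')\;
\pa^{(i)}_k\cdot\pa^{(j)}_{k'}\,.
\ee
Together with the recursion (\ref{recursion}), this computes each order of the
block in finitely many steps, exactly in all the couplings.

By the identities of appendix \ref{app}, the coefficient $[x^k]g_{ij}$ is a
quasi-elliptic form of weight $k+1$ with rational coefficients. The operator
$e^\cG$, followed by evaluation at $t=0$, thus turns a polynomial of weight
$\ell$ in $t$ into a form of weight $\ell$. Since weight and order coincide in
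$v$, they coincide in $\Psi$, and hence in its logarithm.

Moreover, $\log\Psi$ is a sum over connected graphs. The vertices are derivatives
of $\log\hat v$, each of which is $\hbar^{-1}$ times a polynomial in $\hbar$.
Each edge carries a factor $\hbar$, while the first term of $\cG$ carries none. A
connected graph has at most one more vertex than it has edges, so $F_\ell$ is
polynomial in $\hbar$. Finally, (\ref{wick}) treats the punctures symmetrically.
This proves all statements of the theorem except (\ref{anomaly}).

\subsection{The anomaly equations}

Since $P'=E_2/12-\wp$, the generators $P(w_{ij})$ only occur in the constant
terms of the $g_{ij}$, and $E_2$ only in their linear terms. For all $i$ and $j$,
including $i=j$, we have
\be
\pa_{E_2}\,g_{ij}(x)=\frac x{12}\,,\qquad
\Delta_k\,g_{ij}(x)=\delta_{ki}-\delta_{kj}\,.
\ee
We substitute this into (\ref{G}). The terms proportional to $\sum_jd_j$ vanish
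by (\ref{conservation}), and we are left with
\be
\pa_{E_2}\cG=-\frac\hbar{24}\Big(\sum_i\pa_0^{(i)}\Big)^2\,,\qquad
\Delta_k\cG=-\,d_k\cdot\sum_i\pa_0^{(i)}\,.
\ee
These operators commute with $\cG$. By (\ref{shift}), the sum $\sum_i\pa_0^{(i)}$
acts on the product in (\ref{wick}) as $\pa_a$, and $\cG$ does not depend on $a$.
This gives (\ref{anomaly}), and completes the proof of the theorem.

In terms of the free energy, the equations read
\be \label{anomalyF}
\pa_{E_2}F=\frac1{24}\big(\pa_aF\cdot\pa_aF+\e_1\e_2\,\pa_a\cdot\pa_aF\big)\,,
\qquad \Delta_kF=-\,d_k\cdot\pa_aF\,.
\ee

\subsection{The action of the duality group}

Let $Z(a;w,\tau)=\cF_{free}\Psi$ be the expansion of the full partition function.
Its coefficients are now defined for all $\tau$ in the upper half plane and all
distinct punctures. We write $\doteq$ for equality up to a factor that depends on
the choice of branches, but not on $a$, $w$ or $\tau$.

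\subsubsection*{Moving the punctures}

By the permutation symmetry, exchanging two neighboring vertex operators returns
a single block, in which each puncture keeps its momentum transfer. Braiding is
therefore diagonal to all orders in $1/a$. The shifts $w_k\to w_k+2\pi\ii$ and
$\tau\to\tau+1$ leave $\Psi$ invariant, and act only on the explicit factor
(\ref{free}). By (\ref{elliptic}), the shift $w_k\to w_k+2\pi\ii\tau$ acts on
quasi-elliptic forms as $e^{-\Delta_k}$. By the elliptic anomaly equation, it
thus replaces $a$ by $a+d_k$ in $\Psi$. It does the same in $\cF_{free}$, so that
\be
Z(a;\dots,w_k+2\pi\ii\tau,\dots,\tau)\doteq Z(a+d_k;w,\tau)\,.
\ee

\subsubsection*{The S-move}

Set $\sigma=1/(2\pi\ii\tau)$. By (\ref{modular}), the map
$(w,\tau)\to(w/\tau,-1/\tau)$ acts on forms of weight $\ell$ as
$\tau^\ell\exp\sigma(12\pa_{E_2}+\sum_kw_k\Delta_k)$. The factor $\tau^\ell$ can
be absorbed by rescaling $a$. With
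$\Gamma=\sum_i\sum_{\alpha<\beta}\gamma_{\alpha\beta}(\kappa_i)$, the anomaly
equations give
\be \label{SPsi}
\Psi\Big(a;\frac w\tau,-\frac1\tau\Big)=\tau^{\Gamma/\hbar}\,
\big(e^{-\frac12\sigma\hbar\,\pa_a\cdot\pa_a}\Psi\big)(a_*;w,\tau)\,,\qquad
a_*=\frac a\tau-\sigma X\,.
\ee
To transform $\cF_{free}$, we use three consequences of (\ref{conservation}),
\be
\sum_{i<j}d_i\cdot d_j\,w_{ij}^2=-X^2\,,\qquad
\sum_{i<j}d_i\cdot d_j=-\frac12\sum_id_i^2\,,\qquad
\Gamma+\frac12\sum_id_i^2=\hbar\sum_ih_{m_i}\,.
\ee
The exponential factors combine into $e^{-\pi\ii\tau a_*^2/\hbar}$, and the eta
functions produce $(-\ii\tau)^{-(N-1)/2}$. The outcome is
\be \label{Smove}
Z\Big(a;\frac w\tau,-\frac1\tau\Big)\doteq\tau^{\sum_ih_{m_i}}
\int\frac{d^{N-1}a'}{\hbar^{(N-1)/2}}\;e^{-2\pi\ii\,a\cdot a'/\hbar}\,
Z(a';w,\tau)\,.
\ee
The integral is defined by its Gaussian expansion. The stationary point of the
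quadratic exponent is $a'=a_*$, and the fluctuations produce the heat operator in
(\ref{SPsi}). The S-move is thus a Fourier transform in $a$ at fixed $d_i$, to
all orders.

\subsubsection*{The almost holomorphic completion}

Let $\widehat\Psi$ be obtained by replacing $E_2$ by
$E_2-3/(\pi\,{\rm Im}\,\tau)$ and $P(w)$ by
$P(w)-{\rm Re}\,w/(2\pi\,{\rm Im}\,\tau)$. Its term of relative order $\ell$ is
doubly periodic in each $w_i$, and modular of weight $\ell$. By (\ref{anomaly}),
\be
\widehat\Psi=\exp\Big(\frac{\hbar\,\pa_a\cdot\pa_a
+4\sum_i({\rm Re}\,w_i)\,d_i\cdot\pa_a}{8\pi\,{\rm Im}\,\tau}\Big)\,\Psi\,.
\ee
All anti-holomorphic dependence is in the exponent. Differentiating with respect
to $\bar\tau$ and $\bar w_i$ gives holomorphic anomaly equations in the bare
couplings, derived here from the chiral algebra alone.

\subsection{The structure of the expansion}

\subsubsection*{The first orders for the Virasoro algebra}

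For $N=2$, we write traceless vectors as $(a,-a)$, $(d,-d)$ and $(t_k,-t_k)$.
Then $\gamma=m^2-(d-\e/2)^2$, and the recursion gives
\be
\hbar\log\hat v=\gamma\log2(a+t_0)+\frac{\gamma\,(\e-d)\,t_1}{2(a+t_0)^2}
+O(a^{-3})\,.
\ee
With $S_i=\sum_{j\ne i}d_jP(w_{ij})$ and $\Gamma=\sum_i\gamma_i$, formula
(\ref{wick}) yields, for any number of punctures,
\begin{align}
F_1&=-\frac1a\sum_i\gamma_iS_i\,,\\
F_2&=\frac{\Gamma(\Gamma+\e_1\e_2)}{48a^2}\,E_2+\frac1{2a^2}\sum_i\gamma_iS_i^2
\nonumber\\
&\quad-\frac1{2a^2}\sum_{i<j}\big(\gamma_i\gamma_j+\gamma_id_j(d_i-\e)
+\gamma_jd_i(d_j-\e)\big)\,\wp(w_{ij})\,.
\end{align}
For $n=1$, we have $d=0$ and $\Gamma=m^2-\e^2/4$. We recover the term
$m^4E_2/(48a^2)$ of the prepotential, as well as the massless amplitudes
$F^{(2,0)}=E_2/(768a^2)$, $F^{(1,1)}=-E_2/(192a^2)$ and $F^{(0,2)}=0$ of
\cite{HKK,KT1}.

For a check of the position dependence, take $n=2$ and $d_1=-d_2=d$. Let $h$ and
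$h'$ be the weights for the momenta $a$ and $a-d$. The sum over descendants gives
the coefficient of $q_1$ in the block as
\begin{multline}
\frac{(h'+h_{m_1}-h)(h'+h_{m_2}-h)}{2h'}\\
=\frac1\hbar\Big(2d^2-\frac{d\,\Gamma}a
+\frac{u_1u_2+\e^2d^2-2d^2\,\Gamma}{2a^2}+O(a^{-3})\Big)\,,
\end{multline}
where $u_1=\gamma_1-\e d$ and $u_2=\gamma_2+\e d$. At $q=0$, we have
$P(w_{12})=\frac12+q_1+\dots$ and $\wp(w_{12})=\frac1{12}+q_1+\dots$. The three
terms are then reproduced by $\cF_{free}$, $F_1$ and $F_2$ respectively.

\subsubsection*{Degenerate insertions}

For $\kappa_1=-\e_2e_1$, the first insertion is degenerate and has $v=1$. At
$N=n=2$, this is the two-point block studied in \cite{KT1} for $\e_2\to0$. The
theorem describes it at finite $\e_2$. For $n=2$ and any $N$, the transfers
$d_{1,2}$ are of order $\e_2$. By polynomiality,
$F=F_{n=1}+\e_2\cW+O(\e_2^2)$. Subtracting the equations (\ref{anomalyF}) for
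$n=2$ and $n=1$ gives
\be
\pa_{E_2}\cW=\frac1{12}\,\pa_aF_{n=1}\big|_{\e_2=0}\cdot\pa_a\cW\,.
\ee
Up to the sign convention for $F$, this is the equation for the twisted
superpotential that was obtained in \cite{Ashok} by imposing S-duality. We have
proved it for the surface operator described by a degenerate field.

\subsubsection*{The growth of the coefficients}

Finally, we show that the term $\Psi_\ell$ of order $\ell$ in
$\Psi/\prod_iC_0(a,\kappa_i)$ grows at most factorially,
\be \label{gevrey}
|\Psi_\ell|\le b^{\,\ell}\,\ell!\,.
\ee
Here and below, $b$ denotes constants which can be chosen locally uniformly in
all parameters, provided the punctures are distinct on the torus.

Let $B_\ell$ be the largest absolute value at $t=0$ of a product of operators
$(k+1)\pa^\alpha_k$ of total weight $\ell$ applied to $v$. To bound it, apply all
but one of these operators to (\ref{graded}). A term of $K^\alpha_s$ contains
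some number $u$ of currents and $s+1-u$ derivatives $\pa_x$. Each derivative
costs a factor $O(\ell)$. So does the sum over the modes of each current: at most
$\ell+1$ zero or annihilation modes contribute, and a creation mode $t_k$ must be
hit by one of the applied operators, whose factors $k+1$ add up to at most
$\ell$. Since the total mode number is fixed, one of the sums over zero or
annihilation modes is absent. If only creation modes occur, then $u<s$ and the
mode numbers are bounded, so the derivatives cost $O(1)$. In either case the term
contributes $O(\ell^s)B_{\ell-s}$. By induction, $B_\ell\le b^\ell\ell!$.

The weight $\ell$ part of the product of the $n$ series $v$ is a sum over at most
$(2nN)^\ell$ ordered lists of variables. A list of length $u$ has coefficient at
most $b^\ell\ell!/u!$. It has at most $u!$ partial pairings, and by Cauchy's
estimate for $g_{ij}$ each contributes at most $b^\ell$ to (\ref{wick}). This
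proves (\ref{gevrey}). The Borel transform of the expansion therefore has a
non-zero radius of convergence.

\section{Conclusions}
\label{conclusions}

We have shown that at large momentum, a Virasoro or semi-degenerate $W_N$ vertex
operator, multiplied by its one-loop factor, is a local operator in a free
theory. On the torus, this extends the quasi-modularity of the semi-classical
one-point block \cite{KT1,KT2} to any number of punctures, any rank and any
central charge. It also explains the anomaly equations. The functions $E_2$ and
$P$ enter only through contractions of the undifferentiated current, and varying
that current is the same as varying $a$.

Our statements concern the expansion in $1/a$, at every order and exactly in the
couplings. We have bounded its growth, but we have not shown that it can be
resummed to the exact block. In particular, the diagonal braiding and the Fourier
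transform (\ref{Smove}) do not include the exponentially small terms of the exact
kernels. It would be interesting to recover these from the singularities of the
Borel transform. For the multi-point blocks on the sphere considered in
\cite{AK}, the present construction would have to be supplemented by dressed
twist fields at four branch points.

\appendix

\section{Properties of modular and quasi-elliptic functions}
\label{app}

The torus has periods $2\pi\ii$ and $2\pi\ii\tau$. The Eisenstein series $E_{2k}$
have constant term one, and for $k\ge2$ they are polynomials in $E_4$ and $E_6$
with rational coefficients. We define
\be
\Theta(w)=2\sinh\frac w2\,\prod_{r\ge1}
\frac{(1-q^re^w)(1-q^re^{-w})}{(1-q^r)^2}\,.
\ee
Its logarithmic derivative $P$ is odd. For $0<{\rm Re}\,w<2\pi\,{\rm Im}\,\tau$,
it has the Fourier series
\be \label{fourier}
P(w)=\frac12+\sum_{r\ge1}\frac{e^{-rw}-q^re^{rw}}{1-q^r}\,.
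\ee
In terms of the Bernoulli numbers ${\rm B}_{2k}$, its Laurent series is
\be
P(w)=\frac1w+\sum_{k\ge1}\frac{{\rm B}_{2k}}{(2k)!}\,E_{2k}\,w^{2k-1}
=\frac1w+\frac{E_2}{12}\,w-\frac{E_4}{720}\,w^3+\dots
\ee
The Weierstrass function of the period lattice satisfies
\be
P'=\frac{E_2}{12}-\wp\,,\qquad \wp''=6\wp^2-\frac{E_4}{24}\,.
\ee
The function $P$ is invariant under $w\to w+2\pi\ii$, while $\Theta$ changes
sign. Along the other cycle,
\be \label{elliptic}
\Theta(w+2\pi\ii\tau)=-q^{-1/2}e^{-w}\,\Theta(w)\,,\qquad
P(w+2\pi\ii\tau)=P(w)-1\,.
\ee
Under $(w,\tau)\to(w/\tau,-1/\tau)$, the functions $E_4$, $E_6$, $\wp$ and $\wp'$
transform with their weights. With $\sigma=1/(2\pi\ii\tau)$, the others transform
as
\be \label{modular}
\begin{aligned}
E_2&\to\tau^2(E_2+12\sigma)\,,&\qquad P&\to\tau\,(P+\sigma w)\,,\\
\Theta&\to\tau^{-1}e^{\sigma w^2/2}\,\Theta\,,&\qquad
\eta&\to\sqrt{-\ii\tau}\;\eta\,.
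\end{aligned}
\ee

\end{document}
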